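\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\newcommand{\HSC}{\mathrm{HSC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
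\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\bn}{\overline\nabla}
\newcommand{\zb}{{\bar z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[K\"ahler manifolds of maximal diameter]{K\"ahler manifolds with positive holomorphic sectional curvature and maximal diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equality in Tsukamoto's diameter estimate for K\"ahler manifolds with holomorphic sectional curvature at least $2$. We prove a structure theorem for all extremal manifolds and deduce that they are unirational. Those with $\Ric\geq 2n\omega$ are exactly the Hermitian symmetric spaces of tube type. We also exhibit a homogeneous K\"ahler--Einstein extremal manifold which is not symmetric.
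\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the strength of a comparison theorem lies in its case of equality. By Myers' theorem, a complete Riemannian $n$-manifold with $\Ric\geq (n-1)g$ has diameter at most $\pi$, and Cheng \cite{Che75} showed that only the round sphere attains this bound. In K\"ahler geometry the diameter is already controlled by the holomorphic sectional curvature. We normalize $(\CP^n,\omega_{\mathrm{FS}})$ so that $\HSC\equiv2$, $\Ric=(n+1)\omega_{\mathrm{FS}}$ and the diameter is $\pi/\sqrt2$. The following estimate dates from 1957.

\begin{thm}[Tsukamoto \cite{Tsu57}]\label{Tsukamoto}
A complete K\"ahler manifold $(M,\omega_g)$ with $\HSC\geq2$ is compact and simply connected, and
\begin{equation}\label{diam}
\diam(M,\omega_g)\leq\frac{\pi}{\sqrt2}.
\end{equation}
\end{thm}

Under the much stronger bisectional curvature bound $\mathrm{HBSC}\geq1$ of Li and Wang \cite{LW05}, equality in \eqref{diam} characterizes $\CP^n$. This was proved by Datar and Seshadri \cite{DS23}, after partial results in \cite{TY12,LY18}. Under $\HSC\geq 2$, the sharp \emph{volume} bound was first obtained with additional assumptions: on the orthogonal Ricci curvature by Ni and Zheng \cite{NZ18}, on the conjugate radius by Xiong and Yang \cite{XY24}, and on the Ricci curvature by Fan, Xiong and Yang \cite{FXY25}. Datar and Seshadri \cite{DS26} recently established it in general, and again $\CP^n$ is the only extremal.

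Equality in \eqref{diam} is of a different nature. After scaling, every Hermitian symmetric space of compact type attains it, including the product $(\CP^1)^n$ which is used in \cite{FXY25} to disprove comparison with $\CP^n$ under a Ricci bound. The rigidity problem was raised in \cite{XY24}, and Chu, Lee and Zhu \cite{CLZ26} proved rigidity theorems under additional hypotheses. Our first main result needs no hypothesis beyond that of Theorem \ref{Tsukamoto}.

\begin{thm}\label{structure}
Let $(M,\omega_g)$ be a complete K\"ahler manifold of complex dimension $n$ with $\HSC\geq2$. Let $\gamma$ be a minimal geodesic of length $\pi/\sqrt2$ from $p$ to $q$, and let $m$ be the multiplicity of $q$ as a conjugate point of $p$ along $\gamma$. Then $1\leq m\leq n$, and the following hold.
\begin{enumerate}
\item $\gamma$ lies on a totally geodesic holomorphic immersion $f:\CP^1\to M$ of constant curvature $2$, and
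\[
f^*T^{1,0}M\cong\cO(2)^{\oplus m}\oplus\cO(1)^{\oplus(n-m)}.
\]
\item $f$ belongs to a smooth family of such spheres, of real dimension $4n-m-3$, which covers a neighborhood of $f(\CP^1)$.
\item $M$ is unirational, and any two points of $M$ lie on a connected union of rational curves of total area at most $2\pi$.
\end{enumerate}
\end{thm}

\noindent Yau \cite[Problem 67]{Yau82} asked whether a compact K\"ahler manifold with $\HSC>0$ is unirational, and Yang \cite{Yan18} proved that it is projective and rationally connected. Part (3) answers Yau's question when the diameter is maximal.

Our second main result is a K\"ahler counterpart of Cheng's theorem. As in \cite{FXY25}, it combines lower bounds for $\HSC$ and $\Ric$. By Theorem \ref{structure}(1), the largest Ricci lower bound compatible with equality in \eqref{diam} is $2n$, which is the value for $(\CP^1)^n$.

\begin{thm}\label{rigidity}
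Let $(M,\omega_g)$ be a complete K\"ahler manifold of complex dimension $n$ with $\HSC\geq2$ and $\Ric\geq2n\,\omega_g$. Then $\diam(M,\omega_g)=\pi/\sqrt2$ if and only if $(M,\omega_g)$ is isometrically biholomorphic to a compact Hermitian symmetric space of tube type with $\Ric=2n\,\omega_g$.
\end{thm}

\noindent These spaces are the products of copies of $\CP^1$, the quadrics $Q^k$, the Grassmannians $\mathrm{Gr}(k,2k)$, $\mathrm{Sp}(k)/\mathrm U(k)$, $\mathrm{SO}(4k)/\mathrm U(2k)$ and $E_7/(E_6\cdot\mathrm U(1))$, and all of them occur.

It is natural to expect that every extremal manifold is Hermitian symmetric, at least when the metric is Einstein. This is false. In particular, $2n$ cannot be replaced by $2n-2$ in Theorem \ref{rigidity}, even if the words ``of tube type'' are dropped.

\begin{thm}\label{examples}
Each of the following has $\HSC\geq2$ and diameter $\pi/\sqrt2$.
\begin{enumerate}
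\item For every $n\geq9$, a homogeneous K\"ahler--Einstein $n$-fold with $\Ric=(2n-2)\omega_g$ which is not Hermitian symmetric. For $n=9$ it is $\mathrm{SO}(8)/(\mathrm U(3)\times\mathrm{SO}(2))$.
\item A K\"ahler threefold which is not biholomorphic to a Hermitian symmetric space.
\item A K\"ahler fourfold $(M,\omega_g)$, together with all the metrics $\omega_g+i\p\bar\p\varphi$, where $\varphi$ is $C^4$-small and supported in a certain fixed ball.
\end{enumerate}
\end{thm}

\noindent We do not classify all extremal manifolds. By (3), extremal metrics need not even be real analytic, and the spheres of Theorem \ref{structure}(2) need not cover $M$.

Cheng's argument rests on a Laplacian comparison theorem, and $\HSC\geq2$ provides none. We use instead that $\HSC$ attains its minimum along the sphere $f$. Its Hessian there gives a fourth order inequality on the normal bundle, and the key point is that this inequality is invariant under M\"obius transformations. A reduction procedure and a continuity argument on $\mathrm{SL}_2(\C)$ then determine the normal bundle together with its metric (Theorem \ref{linear}).

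Some ingredients come from elsewhere. The reduction procedure is a linearized K\"ahler quotient, and its effect on index forms parallels Wilking's transversal Jacobi equation \cite{Wil07}. The formal exponential map used for unirationality goes back to Bochner and Calabi (see \cite{Kap99}). Positivity of $\HSC$ on toric and flag manifolds is proved in \cite{Zha26,LP26,Lee26}, and K\"ahler reduction is used for this purpose in \cite{Lee26}.

\section{Totally geodesic spheres along diameters}

In Sections 2--5 we replace $g$ by $2g$, so that $\HSC\geq1$ and $d(p,q)=\pi$. We give $\CP^1$ the round metric of curvature $1$ and write $z=\tan(t/2)e^{i\theta}$. The curves $\theta=\mathrm{const}$ are the \emph{meridians}, and $K$ is the canonical bundle of $\CP^1$. Hermitian products are linear in the first variable. We claim no novelty for the first lemma; compare \cite{LY18,CLZ26}.

\begin{lemma}\label{sphere}
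The map $f(t,\theta)=\exp_p(te^{J\theta}\gamma'(0))$ is a totally geodesic holomorphic isometric immersion of $\CP^1$, and every meridian is a minimal geodesic from $p$ to $q$.
\end{lemma}

\begin{proof}
Along any minimal geodesic $c$ from $p$ to $q$, the field $\sin t\,Jc'$ has nonpositive index form, so it is a Jacobi field. Let $r=d(p,\cdot)$, $\tilde r=d(q,\cdot)$ and $e=r+\tilde r-\pi\geq0$. Both distance functions are smooth near the compact set $\{e=0,\ r=\pi/2\}$. The index lemma gives $\Hess r(J\nabla r,J\nabla r)\leq\cot r$, and likewise for $\tilde r$. Hence $X=J\nabla r=-J\nabla\tilde r+J\nabla e$ satisfies
\[
\Hess e(X,X)\leq\cot r+\cot\tilde r+C|\nabla e|\leq C|\nabla e|.
\]
By Bony's maximum principle (\cite{Bon69}, \cite[Proposition 4]{BS08}), the zero set of a nonnegative smooth function satisfying such an inequality is invariant under the flow of $X$. So the integral curve of $X$ through $\gamma(\pi/2)$ has the form $\exp_p(\frac\pi2w(\theta))$, where each $\exp_p(tw(\theta))$ is a minimal geodesic from $p$ to $q$. The first sentence of the proof now gives $w'=Jw$ and $\p_\theta f=\sin t\,J\p_tf$. Thus $f$ is holomorphic and isometric away from the poles, and it extends across them. Its second fundamental form is complex bilinear and vanishes on $(\p_t,\p_t)$, so it is zero.
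\end{proof}

The curvature assumption says that the function
\[
\Phi(V)=R(V,\bar V,V,\bar V)-|V|^4
\]
is nonnegative on $T^{1,0}M$. Consider any immersed holomorphic curve, with normal bundle $N$ and unit tangent vector $v\in T^{1,0}M$. We abbreviate $\nabla_v,\nabla_{\bar v}$ to $\nabla,\bn$ and put
\[
\II=(\nabla_vv)^\perp,\qquad Q\xi=(R(v,\bar\xi)v)^\perp\quad(\xi\in N).
\]
Then $\II$ is a section of $K^2\otimes N$, the map $Q:N\to K^2\otimes N$ is conjugate linear, and $\la Q\xi,\eta\ra$ is symmetric in $\xi,\eta$. For $\xi,\eta\in N$, let $(\xi,\eta)$ denote the tangent vector of $T^{1,0}M$ at $v$ with horizontal part $\xi+\bar\xi$ and vertical part $\eta$.

\begin{lemma}
On any immersed holomorphic curve,
\begin{equation}\label{dPhi}
d\Phi_v(\xi,\eta)=-2\Re\left(\la\bn^2\II+Q\,\II,\xi\ra+2\la\bn\II,\eta\ra\right).
\end{equation}
\end{lemma}

\begin{proof}
The second Bianchi identity gives
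\[
d\Phi_v(\xi,\eta)=2\Re(\nabla_{\bar v}R)(v,\bar v,v,\bar\xi)+4\Re R(v,\bar v,v,\bar\eta).
\]
The Codazzi equation reads $R(v,\bar v,v,\bar\eta)=-\la\bn\II,\eta\ra$. Differentiating it along the curve, we get $(\nabla_{\bar v}R)(v,\bar v,v,\bar\xi)+\la Q\,\II,\xi\ra=-\la\bn^2\II,\xi\ra$.
\end{proof}

We return to the sphere $f$, for which $f^*T^{1,0}M=\cO(2)\oplus N$ is a parallel splitting. For a local holomorphic section $\xi$ of $N$ we set
\[
S\xi=\nabla^2\xi-Q\xi.
\]
By the Leibniz rule and the symmetry of $Q$, every section $T$ of $K^2\otimes N$ satisfies
\begin{equation}\label{Leibniz}
\Re\left(\la\bn^2T+QT,\xi\ra+2\la\bn T,\nabla\xi\ra\right)=\Re\bn^2\la T,\xi\ra-\Re\la T,S\xi\ra.
\end{equation}

\begin{prop}\label{Hessian}
The operator $S$ is the linearization of $\II$ at $f$, and
\begin{equation}\label{HessPhi}
0\leq\tfrac12\Hess\Phi\big((\xi,\nabla\xi),(\xi,\nabla\xi)\big)=|S\xi|^2-\Re\bn^2\la S\xi,\xi\ra.
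\end{equation}
\end{prop}

\begin{proof}
Let $f_s$, $s\in\R$, be a local holomorphic deformation of $f$ with variation field $\xi+\bar\xi$. At $s=0$ we have $\nabla_s\nabla_z\p_zf_s=\nabla_z^2\xi-R(\p_zf,\bar\xi)\p_zf$, which gives the first claim. Since $\Phi(v)=0$ is the minimum of $\Phi$, the Hessian at $v$ is nonnegative and is the derivative of $d\Phi$. We apply \eqref{dPhi} to $f_s$, differentiate at $s=0$, and use \eqref{Leibniz} with $T=S\xi$.
\end{proof}

\section{Index forms on the Riemann sphere}

In this section we classify the solutions of \eqref{HessPhi} whose meridians have nonnegative index forms. An affine coordinate $z$ trivializes $K$ and $\cO(1)=K^{-1/2}$. We recall Bol's lemma: the operator $\p_z^2:K^{-1/2}\to K^{3/2}$ does not depend on the affine coordinate. The same holds after twisting by a bundle with connection.

\begin{defn}
A \emph{system} on $\CP^1$ consists of a holomorphic vector bundle $N$, a smooth Hermitian metric on $E=N\otimes\cO(-1)$, and a smooth conjugate linear map $Q:N\to K^2\otimes N$ with $\la Q\xi,\eta\ra$ symmetric. In an affine coordinate we regard sections of $N$ as sections of $E$. Using the metric and the Chern connection of $E$, we put
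\[
S\xi=\nabla_z^2\xi-Q\xi,\qquad \cH(\xi)=|S\xi|^2-\Re\p_\zb^2\la S\xi,\xi\ra.
\]
The system is \emph{nonnegative} if $\cH(\xi)\geq0$ for every local holomorphic section $\xi$. A global holomorphic section with $S\xi=0$ is called \emph{null}.
\end{defn}

By Bol's lemma, $S$ and the sign of $\cH$ do not depend on the affine coordinate. Hence \emph{the pullback of a nonnegative system by an element of $\mathrm{SL}_2(\C)$ is nonnegative}. The round metric induces the metric $|\cdot|_N^2=(1+|z|^2)^{-1}|\cdot|^2$ on $N$. After rotating a given point to $z=0$, one sees that $S$ is the operator of Section 2 and that $\cH$ is a positive multiple of the right-hand side of \eqref{HessPhi}. So the normal bundle of $f$ is a nonnegative system.

Let $\Theta=[\nabla_z,\nabla_\zb]$ be the curvature of $E$. At a zero of $\xi$, with $\eta=\nabla_z\xi$, nonnegativity reads
\begin{equation}\label{vertical}
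\cH(\xi)=4\la\Theta\eta,\eta\ra+2\Re\la Q\eta,\eta\ra\geq0.
\end{equation}
Replacing $\eta$ by $i\eta$, we see that the real symmetric operators $2\Theta\pm Q$ are nonnegative. Thus $\Theta\geq0$, and $Q$ vanishes on $\ker\Theta$.

Along a meridian let $v=(\p_t-iJ\p_t)/\sqrt2$. The curvature of $N$ on $(v,\bar v)$ is
\begin{equation}\label{B}
B=\tfrac12\left(\id+(1+|z|^2)^2\Theta\right).
\end{equation}
Put $\cK=\frac12(B-Q)$, where $Q$ is evaluated on $(v,v)$. For a section $W$ of $N$ along the meridian, we define
\[
\cJ W=-W''-\cK W,\qquad I_\theta(W)=\int_0^\pi|W'|_N^2-\Re\la\cK W,W\ra_N\,dt,
\]
where in $I_\theta$ the section $W$ vanishes at both ends. For the sphere $f$ these are the usual Jacobi operator and index form. A system is \emph{stable} if all $I_\theta$ are nonnegative, and \emph{strictly stable} if they are all positive definite.

A section is holomorphic if and only if it is killed by $Z=\nabla_\theta-i\sin t\,\nabla_t$. Solving $Z\xi=0$ recursively in powers of $\theta-\theta_1$, we extend a section $W$ along the meridian $\theta_1$ to a section $\xi$ which is holomorphic to a fixed high order there. We call $\xi$ the \emph{formal extension} of $W$. It vanishes at $t=0,\pi$ if $W$ does. Since $\nabla_t=(\nabla_v+\nabla_{\bar v})/\sqrt2$, we have, with $s=|z|$,
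\begin{equation}\label{SJ}
(S\xi)(v,v)=-2\cJ\xi,\qquad I_\theta(\xi)=-\frac12\Re\int_0^\infty e^{2i\theta}\la S\xi,\xi\ra\,ds,
\end{equation}
to high order at $\theta=\theta_1$. In particular, the Jacobi equation along an arc of a circle is invariant under M\"obius transformations.

There are two basic systems. The \emph{flat system} has $E$ flat and $Q=0$. Then $N\cong\cO(1)^{\oplus b}$, and every holomorphic section is null. For $\lambda>0$, the system $L_\lambda$ has $N=\cO(2)$, with a holomorphic frame $Y$ on $\C$ such that
\begin{equation}\label{Llambda}
|Y|^2=\frac1{1+\lambda|z|^2},\qquad \Theta=\frac{\lambda}{(1+\lambda|z|^2)^2},\qquad QY=-2\Theta Y.
\end{equation}
A direct calculation shows that its null sections are
\begin{equation}\label{null}
(c+dz-\lambda\bar cz^2)Y,\qquad c\in\C,\quad d\in\R.
\end{equation}
Each nonzero one has two distinct zeros, and every point is a zero of a nonzero one.

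\begin{thm}\label{linear}
For a nonnegative stable system, the nullity $a$ of $I_\theta$ is independent of $\theta$, and the system is the orthogonal direct sum of $L_{\lambda_1},\dots,L_{\lambda_a}$ and a flat system.
\end{thm}

\noindent The proof requires three lemmas, in which the system is nonnegative and stable.

\begin{lemma}\label{kernel}
There are null sections $g_1,\dots,g_a$, vanishing at $0$ and $\infty$, which restrict to a real basis of $\ker I_\theta$ for every $\theta$.
\end{lemma}

\begin{proof}
Let $\xi$ be the formal extension of a section along the meridian $\theta_1$ which vanishes at both ends, and let $F=\la S\xi,\xi\ra$. We have $4\zb^2\p_\zb^2=(s\p_s+i\p_\theta)(s\p_s+i\p_\theta-2)$. By \eqref{SJ}, $F$ and the derivatives occurring here are $O((1+s^2)^{-1})$ along the meridian. Integration by parts gives, at $\theta_1$,
\[
\int_0^\infty s^2F_{\zb\zb}\,ds=-\frac14(\p_\theta^2+1)\int_0^\infty e^{2i\theta}F\,ds.
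\]
Since $\cH(\xi)\geq0$ along the meridian, it follows that
\begin{equation}\label{second}
(\p_\theta^2+1)I_\theta(\xi)\leq2\int_0^\infty s^2|S\xi|^2ds\leq4\|\cJ\xi\|_{L^2}^2\qquad\text{at }\theta=\theta_1.
\end{equation}

Let $a$ be the largest nullity, attained at $\theta_0$. For $\theta$ near $\theta_0$, the projection $\Pi_\theta$ onto the span of the first $a$ Dirichlet eigenfields of $\cJ$ is smooth in $\theta$. Solving a linear ODE in $\theta$, we find a frame $W_1,\dots,W_a$ of its range such that $U_j=ZW_j$ satisfies $\Pi_\theta U_j=0$. Put $\varphi(\theta)=\sum I_\theta(W_j)$. The eigenvalues are nonnegative, so $\varphi\geq0$ and $\|\cJ W_j\|\leq C\varphi$.

Fix $\theta_1$ near $\theta_0$, and write the formal extension of $W_j(\cdot,\theta_1)$ as $\xi_j=W_j-(\theta-\theta_1)V_j$. Then $V_j=U_j$ at $\theta_1$, and there
\[
\p_\theta^2I_\theta(\xi_j)=\p_\theta^2I_\theta(W_j)-4\p_\theta I_\theta(W_j,V_j)+2I_\theta(U_j).
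\]
The middle term is $O(\varphi)$, because $I_\theta(W_j,V_j)=(\cJ W_j,\Pi_\theta V_j)_{L^2}$ and $\Pi_\theta V_j$ vanishes at $\theta_1$. Hence \eqref{second} yields
\[
\varphi''+2\sum I_\theta(U_j)\leq C\varphi
\]
near $\theta_0$. As $\varphi(\theta_0)=\varphi'(\theta_0)=0$, Gronwall's inequality gives $\varphi\equiv0$. Then $I_\theta(U_j)=0$, and $U_j=0$ since $\Pi_\theta U_j=0$. So the $W_j$ are holomorphic and $SW_j=0$.

The set where the nullity equals $a$ is therefore open and closed, and the $W_j$ can be continued around the circle. The equation $ZW_j=0$ implies $W_j'(0,\theta)=e^{i\theta}w_j$ with $w_j$ constant, so there is no monodromy. Finally the $W_j$ extend holomorphically by zero across the poles.
\end{proof}

\begin{lemma}\label{reduction}
The matrix $h=(\la g_j,g_k\ra)$ is real, and the $g_j$ generate a holomorphic subbundle $N_2\cong\cO(2)^{\oplus a}$. Identify $N_1=N/N_2$ with $N_2^\perp$, and put
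\[
\beta_j=(\nabla_zg_j)^\perp,\qquad Q_1\zeta=(Q\zeta)^\perp-2\sum h^{jk}\la\beta_j,\zeta\ra\beta_k.
\]
With the quotient metric, $(N_1,Q_1)$ is a nonnegative strictly stable system.
\end{lemma}

\begin{proof}
\emph{The subbundle.} The matrix $(h_{jk})_{zz}=\la Qg_j,g_k\ra$ is symmetric. So $(\Im h)_{zz}=0$, and $\Im h$ is a combination of $1,\Re z,\Im z,|z|^2$. It is $O(|z|^2)$ at $0$ and bounded at $\infty$, because the $g_j$ vanish at the poles. Hence $\Im h=0$.

Write $g_j=zY_j$. By stability there are no conjugate points before $t=\pi$, so the $Y_j$ are linearly independent over $\R$ at every point of $\C$. Their Gram matrix is real, so they are independent over $\C$. The same holds at $\infty$, and this gives $N_2$.

\emph{Smoothness of $Q_1$.} The equation $Sg_j=0$ reads $z\nabla_z^2Y_j+2\nabla_zY_j=\zb\,QY_j$. Differentiating in $z$ at the origin, we find
\begin{equation}\label{jetY}
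\nabla_z^kY_j(0)=0\qquad(k\geq1).
\end{equation}
Thus the Taylor series of $\nabla_zY_j$ is divisible by $\zb$, and so $\nabla_zY_j/\zb$ is smooth. Therefore $\beta_j/|z|^2$ is smooth. Since $|z|^2h^{-1}$ is smooth, so is $Q_1$. The point $\infty$ is treated in the same way.

\emph{Nonnegativity.} On $\C^*$, write a local holomorphic section of $N$ as $\xi=\xi^\perp+c\cdot g$, with $c=x+iy\in\C^a$. Differentiating $\la g,\xi\ra=h\bar c$ in $z$, we obtain
\begin{equation}\label{pairings}
\la\nabla_zg,\xi^\perp\ra=h\bar c_z,\qquad\la Qg,\xi^\perp\ra=h\bar c_{zz}+2h_z\bar c_z,
\end{equation}
where $\bar c_z=\p_z\bar c$. Moreover, $\la Q\xi,g\ra=\la\nabla_z^2g,\xi\ra=\la g,\xi\ra_{zz}$, and so
\begin{equation}\label{Sg}
\la S\xi,g\ra=2i(hy)_{zz}.
\end{equation}
The operator $\nabla_z$ preserves $N_2^\perp$. Hence the operator $S_1$ of $(N_1,Q_1)$ is given by
\begin{equation}\label{S1}
S_1\xi^\perp=\nabla_z^2\xi^\perp-(Q\xi^\perp)^\perp+2\bar c_z\cdot\beta=(S\xi)^\perp-2iy\cdot(Qg)^\perp-4iy_z\cdot\beta.
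\end{equation}
Pairing with $\xi^\perp$ and using \eqref{pairings} and \eqref{Sg}, we get
\begin{equation}\label{key}
\la S_1\xi^\perp,\xi^\perp\ra=\la S\xi,\xi\ra-2i(\bar c\cdot hy)_{zz}.
\end{equation}
Since $\p_z^2\p_\zb^2$ is a real operator, it follows that
\begin{equation}\label{H1}
\cH_1(\xi^\perp)=\cH(\xi)+|S_1\xi^\perp|^2-|S\xi|^2+2(y\cdot hy)_{zz\zb\zb}.
\end{equation}
Adding $\phi\cdot g$ to $\xi$, with $\phi$ holomorphic, preserves $\xi^\perp$ and adds $\Im\phi$ to $y$. So we may assume $y=y_z=y_{zz}=0$ at a given point. There $S_1\xi^\perp=S\xi$ by \eqref{Sg} and \eqref{S1}, and
\[
\cH_1(\xi^\perp)=\cH(\xi)+8\,y_{z\zb}\cdot hy_{z\zb}\geq0.
\]
By continuity the inequality also holds at the poles.

\emph{Strict stability.} Let $W_1$ be a smooth section of $N_2^\perp$ along a meridian, vanishing at both ends. Let $x(t)\in\R^a$ solve $x'=2h^{-1}\Re\la W_1,g'\ra$. This function is smooth on $[0,\pi]$, since $\la W_1,g'\ra=\zb\la W_1,Y'\ra=O(t^2)$ at $t=0$, and similarly at $t=\pi$. Then $W=W_1+x\cdot g$ vanishes at both ends, and
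\[
\Im\la W,g\ra=0,\qquad\Re\big(\la W',g\ra-\la W,g'\ra\big)=0.
\]
For the formal extension $\xi$ of $W$, these equations say that $hy=\Im\la\xi,g\ra$ and its $\theta$-derivative vanish on the meridian. So $e^{2i\theta}(\bar c\cdot hy)_{zz}$ is real there. By \eqref{SJ} and \eqref{key}, the index form of $N_1$ at $W_1$ equals $I_\theta(W)\geq0$. If it vanishes, then $W$ is a combination of the $g_j$, and $W_1=0$.
\end{proof}

\begin{lemma}\label{model}
If $N=N_2$, then the system is an orthogonal sum $L_{\lambda_1}\oplus\dots\oplus L_{\lambda_a}$.
\end{lemma}

\begin{proof}
Fix $e\in\R^a$ and $z_0\in\C^*$. Let $\ell$ be $(\Re z)e$ or $(\Im z)e$, and put $u=h^{-1}\ell$. Choose a holomorphic $\phi$ such that $y=\Im\phi$ has the same value and the same first two $z$-derivatives as $u$ at $z_0$. For $\xi=\phi\cdot g$, formula \eqref{Sg} gives $S\xi(z_0)=0$. We write
\[
y\cdot hy=(y-u)\cdot h(y-u)+2y\cdot\ell-u\cdot\ell
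\]
and note that $y\cdot\ell$ is biharmonic. Since $N_1=0$, formula \eqref{H1} gives, at $z_0$,
\[
0\leq\tfrac12\cH(\xi)=(u\cdot\ell)_{zz\zb\zb}-4u_{z\zb}\cdot hu_{z\zb}.
\]
Let $G=|z|^2h^{-1}$ and $F=e\cdot Ge$. Summing over the two choices of $\ell$, we get $F_{zz\zb\zb}\geq0$.

Both $F$ and $1+|z|^2$ are smooth sections of $K^{-1/2}\otimes\bar K^{-1/2}$ on $\CP^1$, so by Bol's lemma we may integrate by parts. First, $\int(1+|z|^2)F_{zz\zb\zb}=0$, whence $F_{zz\zb\zb}=0$. Next, $\int|F_{zz}|^2=\int FF_{zz\zb\zb}=0$. Thus $G_{zz}=0$. Also $G_z(0)=0$ by \eqref{jetY}. Therefore $G=G_0+|z|^2G_1$, with $G_0,G_1$ real and positive definite. After a real change of basis, $G=\operatorname{diag}(1+\lambda_j|z|^2)$. So the $Y_j$ are orthogonal and have the norms \eqref{Llambda}. The equation $S(zY_j)=0$ gives the formula for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We use induction on the rank. Suppose first that $a>0$. By Lemma \ref{reduction} and the induction hypothesis, $N_1$ is flat. The curvature formula for a quotient bundle gives
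\[
0=\la\Theta\zeta,\zeta\ra+\sum h^{jk}\la\zeta,\beta_j\ra\overline{\la\zeta,\beta_k\ra}\qquad(\zeta\in N_2^\perp).
\]
By \eqref{vertical}, we conclude that $\beta=0$ and that $\Theta$ and $Q$ vanish on $N_2^\perp$. So the system is the direct sum of $N_2$ and a flat system, and Lemma \ref{model} applies to $N_2$.

Now let $a=0$. The set $U\subset\mathrm{SL}_2(\C)$ of elements by which the system pulls back to a strictly stable one is open and nonempty. At a boundary point of $U$, the pullback would be nonnegative and stable with positive nullity, so it would have a summand $L_\lambda$. By \eqref{null}, the original system would then have a nonzero null section vanishing at $0$ and at a second point. By \eqref{SJ}, this section is a Jacobi field along a meridian through that point, contradicting strict stability. Hence $U=\mathrm{SL}_2(\C)$.

Every arc of a great circle of length less than $2\pi$ is M\"obius equivalent to a meridian, so it has no conjugate points. The index form of a full great circle is therefore nonnegative on fields vanishing at $t=0,2\pi$. We test it on $\sin(t/2)e_j$, where $e_j$ is a real orthonormal parallel frame. Since $Q$ has real trace zero, \eqref{B} gives
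\[
\int_0^{2\pi}\sin^2(t/2)\,\tr\left(B-\tfrac12\id\right)dt\leq0.
\]
As $\Theta\geq0$, we get $\Theta=0$, and then $Q=0$.
\end{proof}

\section{Deformations of spheres and unirationality}

In this section we prove Theorem \ref{structure}. The normal bundle of $f$ is a nonnegative system, and it is stable by Lemma \ref{sphere}. Its nullity is $a=m-1$, since $\sin t\,J\gamma'$ accounts for one Jacobi field. By Theorem \ref{linear},
\begin{equation}\label{splitting}
N=L_{\lambda_1}\oplus\dots\oplus L_{\lambda_a}\oplus\cO(1)^{\oplus b},\qquad b=n-m.
\end{equation}
The space $\cN$ of null sections has real dimension $3a+4b=4n-m-3$.

\begin{prop}\label{family}
There is a smooth family of totally geodesic holomorphic spheres of curvature $1$ through $f$ whose tangent space at $f$ is $\cN$.
\end{prop}

\begin{proof}
Since $H^1(f^*T^{1,0}M)=0$, there is a smooth family of holomorphic immersions $f_\xi$, indexed by small $\xi\in H^0(N)$, whose derivative at $0$ is the identity of $H^0(N)$. We identify their normal bundles smoothly with $N$. Let $\Pi$ be the real $L^2$-orthogonal projection onto $S(H^0(N))$. By Proposition \ref{Hessian}, the equation $\Pi\,\II_\xi=0$ defines a submanifold with tangent space $\cN$. We claim that $\II_\xi=0$ on it near $0$.

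If not, it contains a sequence $\xi_k\to0$ with $\varepsilon_k=\|\II_{\xi_k}\|_{L^2}>0$. Each $f_\xi$ has area $4\pi$. So the Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}\label{GB}
\int_{\CP^1}\Phi(v)\,dA=\int_{\CP^1}|\II|^2\,dA.
\end{equation}
As $\Phi\geq0$, we have $|d\Phi|^2\leq C\Phi$ on unit vectors. By \eqref{dPhi} and \eqref{GB}, $\|\bn\II_{\xi_k}\|_{L^2}\leq C\varepsilon_k$. By ellipticity, a subsequence of $\II_{\xi_k}/\varepsilon_k$ converges in $L^2$ to some $T\neq0$ with $\Pi T=0$.

Let $\xi\in\cN$, let $\chi$ be a smooth real function, and transplant $\Xi=\chi\cdot(\xi,\nabla\xi)$ to $f_{\xi_k}$. By \eqref{HessPhi}, $\Hess\Phi(\Xi,\Xi)\to0$ uniformly. Fix $A>0$, and move the unit tangent vectors of $f_{\xi_k}$ by $\pm A\varepsilon_k\Xi$. Since $\Phi$ stays nonnegative, Taylor's formula and \eqref{GB} give
\[
A\varepsilon_k\left|\int d\Phi(\Xi)\right|\leq\varepsilon_k^2+o(\varepsilon_k^2).
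\]
We divide by $A\varepsilon_k^2$, let $k\to\infty$, and then let $A\to\infty$. By \eqref{dPhi} and \eqref{Leibniz},
\begin{equation}\label{limit}
\Re\bn^2\la T,\xi\ra=\Re\left(\la\bn^2T+QT,\xi\ra+2\la\bn T,\nabla\xi\ra\right)=0\qquad(\xi\in\cN)
\end{equation}
in the sense of distributions. This equation is M\"obius invariant, and it splits according to \eqref{splitting}.

On the flat summand, null sections have arbitrary $1$-jets. So $\bn T=0$, and $T=0$ because $K^2\otimes\cO(1)$ is negative.

On $L_\lambda$ we may assume $\lambda=1$ after scaling $z$. Then $Y\mapsto i\p_z$ identifies $L_1$ with $T^{1,0}\CP^1$, the map $Q$ with conjugation in the frame $v$, and the null sections with Killing fields. The $1$-jets of Killing fields are the pairs $(\xi,\eta)$ with $\eta\in i\R v$. Now $T$ is a $(1,0)$-form, and \eqref{limit} says that
\[
\Im\bn T=0,\qquad\bn^2T+\bar T=0.
\]
The first equation gives $T=\p u$ with $u$ real. By the second, $u$ is a first eigenfunction of the round sphere, up to a constant. Its $(1,0)$-gradient $\zeta$ is holomorphic, and $S\zeta=-2\p u$.

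Thus $T\in S(H^0(N))$, which contradicts $\Pi T=0$. This proves the claim. By \eqref{GB}, the resulting spheres have curvature $1$.
\end{proof}

Let $v_0$ be a unit tangent vector of $f$ at a point $x$. By \eqref{null}, a null section is determined by its $1$-jet at $x$, and the values $\xi(x)$ fill $N_x$. Moreover, the vectors $\nabla\xi(x)$, for null sections with $\xi(x)=0$, span $N_x$ over $\C$. Consequently:

\smallskip
\noindent$(*)$ \emph{Near $v_0$, the unit tangent vectors of the spheres in Proposition \ref{family} form a submanifold $\cS\subset\{\Phi=0\}$ of codimension $a$ in the unit tangent bundle. The projection $\cS\to M$ is a submersion, and the tangent spaces of the fiber $\cS_x$ span $T^{1,0}_xM$ over $\C$.}
\smallskip

\noindent If a holomorphic polynomial vanishes on $\cS_x$, then so do its first derivatives. By induction it is zero. Hence $\cS_x$ is Zariski dense in $T^{1,0}_xM$.

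\begin{proof}[Proof of Theorem \ref{structure}]
Parts (1) and (2) follow from Lemma \ref{sphere}, \eqref{splitting}, Proposition \ref{family} and $(*)$. By \cite{Yan18}, $M$ is projective. Since $f^*T^{1,0}M$ is ample, the deformations of $f$ join a dense set of pairs of points, and their limit cycles join all pairs \cite[II.2--II.3]{Kol96}. These cycles have the same area as $f$, which is $2\pi$ in the original normalization.

It remains to prove unirationality. For a rational function $\varphi$ which is regular at $p$, define a formal power series on $T^{1,0}_pM$ by
\[
\hat\varphi=\sum_{k\geq0}\varphi_k,\qquad\varphi_k(v)=\frac1{k!}(\nabla^k\varphi)_p(v,\dots,v).
\]
The map $\varphi\mapsto\hat\varphi$ is a ring homomorphism by the Leibniz rule. It is injective, because it preserves the leading term.

Let $v\in\cS_p$. Parametrize the corresponding sphere $f_v$ so that $f_v'(0)=v$ and $|f_v'|^2=(1+|z|^2/2)^{-2}$. It is totally geodesic, and its Christoffel symbol is divisible by $\zb$. So $\nabla_z^kf_v'(0)=0$ for $k\geq1$, and $\hat\varphi(zv)$ is the Taylor series of $\varphi\circ f_v$. The latter is a rational function whose degree is bounded by an integer $d$ independent of $v$. Therefore the Hankel matrix
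\[
\big(\varphi_{k+j+1}(v)\big)_{k\geq0,\ 0\leq j\leq d}
\]
has rank at most $d$ on $\cS_p$. By Zariski density it has rank at most $d$ over the field $\C(v)$. So there are polynomials $b_0,\dots,b_d$, not all zero, with $\sum_jb_j\varphi_{k+j+1}=0$ for all $k\geq0$. Taking a graded component, we may assume that $b_j$ is homogeneous of degree $e-j$ for some $e$. Then $(\sum b_j)\hat\varphi$ has no terms of degree greater than $e$, so $\hat\varphi$ is rational. Thus $\C(M)$ embeds in $\C(v_1,\dots,v_n)$.
\end{proof}

\section{Diameter rigidity for Ricci curvature and HSC}

In this section we prove Theorem \ref{rigidity}. We first recall some standard facts \cite{Wol72,Sak77}. Let $M$ be a compact Hermitian symmetric space with $\Ric=\rho\,\omega_g$, $\rho>0$, whose irreducible factors have dimensions $n_j$, ranks $r_j$ and Fano indices $\iota_j$. Every tangent vector is tangent to a totally geodesic product of spheres, to which the $j$-th factor contributes $r_j$ spheres of curvature $2\rho/\iota_j$. A product of great circles in it is a maximal flat, and distances in $M$ are realized in a maximal flat. Hence
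\begin{equation}\label{HSS}
\min\HSC=\frac{2\rho}{\sum r_j\iota_j},\qquad\diam M=\frac{\pi}{\sqrt{\min\HSC}}.
\end{equation}
Moreover, $r_j\iota_j\leq2n_j$, with equality exactly for the factors of tube type.

\begin{proof}[Proof of Theorem \ref{rigidity}]
The spaces of tube type are extremal by \eqref{HSS}. Conversely, assume $\HSC\geq1$, $\Ric\geq n\omega_g$ and $d(p,q)=\pi$. For a unit vector $v$ put $B_v=R(v,\bar v)\in\operatorname{End}(T^{1,0}M)$. Let $\cS$ be as in $(*)$, where $v_0$ corresponds to $\gamma'(0)$.

\smallskip
\emph{Step 1. We have $m=n$, $\Ric=n\omega_g$ and $B_{v_0}=\id$.}
The closed form $\Ric-n\omega_g$ is semipositive, and its integral over $f$ is $2\pi(n+m)-4\pi n\leq0$. So $m=n$, and this form vanishes on the tangent vectors of all deformations of $f$. These vectors are dense in $T^{1,0}M$, because $H^1(f^*T^{1,0}M\otimes\cO(-2))=0$. Thus $g$ is Einstein, and in particular real analytic.

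By \eqref{B} and \eqref{Llambda}, the eigenvalue of $B_v$ on $L_{\lambda_j}$ is $(1+\lambda_j)/2$ at $p$ and $(1+\lambda_j^{-1})/2$ at $q$. Since $\tr B_v=n$, we get $\sum\lambda_j=\sum\lambda_j^{-1}=n-1$. So all $\lambda_j=1$.

\smallskip
\emph{Step 2. We have $B_v=\id$ for all $v\in\cS_p$ near $v_0$.}
Trivialize $T^{1,0}M$ near $p$ by radial parallel transport, and let $R_x$ be the curvature tensor at $x$. By \eqref{vertical} and \eqref{Llambda}, the Hessian of $\Phi$ along the unit sphere has rank $a$ at $v_0$. Choose analytic coordinates $(\alpha,\beta)$ on this sphere, with $\beta\in\R^a$, such that the Hessian in $\beta$ is positive definite. The set $\{\p_\beta\Phi=0\}$ is a graph
\begin{equation}\label{graph}
\beta=\beta(\alpha,R_x),
\end{equation}
where the function $\beta$ is analytic. This graph contains $\cS$ and has the same dimension, so it equals $\cS$ near $v_0$.

Take an analytic family $v(s)\in\cS_p$, $s\in\R^{n-1}$, such that the geodesics in the directions $v(s)$ have the variation fields $g_1,\dots,g_{n-1}$ at $s=0$. Let $q(s)$ and $\nu(s)$ be their positions and velocities at time $\pi$, in holomorphic normal coordinates at $q$. Then $q(s)=O(|s|^2)$, and $\nu,\p_1\nu,\dots,\p_{n-1}\nu$ form a complex basis at $s=0$. Replacing $v(s)$ by $e^{i\theta}v(s)$ fixes $q(s)$ and rotates $\nu(s)$ in its complex line. So the Gauss lemma gives
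\[
\la\p_jq,\nu\ra=O(|q(s)|\,|dq(s)|),
\]
where $\la\cdot,\cdot\ra$ is the constant Hermitian product of $T_qM$.

Now choose the best $\theta$ and move the endpoint of the geodesic from $q(s)$ to $q$. By the first variation formula, we obtain a curve from $p$ to $q$ of length at most $\pi-|\la q(s),\nu(s)\ra|+C|q(s)|^2$. Since $d(p,q)=\pi$, we have $\la q(s),\nu(s)\ra=O(|q(s)|^2)$.

Suppose that $q(s)$ vanishes to a finite order $k\geq2$. Then $\la q(s),\nu\ra=O(|s|^{2k})$, and differentiating gives $\la q(s),\p_j\nu\ra=O(|s|^{2k-1})$. So $q(s)=O(|s|^{2k-1})$, which is absurd. By analyticity $q(s)\equiv q$. All these geodesics are therefore minimal, and Step 1 applies to each of them.

\smallskip
\emph{Step 3. The curvature tensor is parallel.}
Let $v\in\cS$. The first variation of $\Phi$ gives $B_vv=v$. On $v^\perp$ put $D=2B_v-\id$, so that $\tr D=n-1$. The second variation of $\Phi$ in the fiber gives $D\pm Q\geq0$, and hence $|Q|^2\leq|D|^2$. Let $\Delta=\frac12\sum(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j)$. Berger's formula for K\"ahler--Einstein metrics (see \cite{MZ86}) yields
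\begin{align*}
(\Delta R)(v,\bar v,v,\bar v)&=nR_{v\bar vv\bar v}+\sum|R_{v\bar jv\bar k}|^2-2\sum|R_{v\bar vj\bar k}|^2\\
&=n-1+|Q|^2-\tfrac12|D+\id|^2\leq\tfrac12|D-\id|^2=2|B_v-\id|^2.
\end{align*}
The left-hand side is a fixed positive multiple of the trace of the horizontal block of $\Hess\Phi\geq0$. Let $\tau=\nabla^{1,0}R$, which is symmetric in its three holomorphic arguments. The Cauchy--Schwarz inequality for the mixed block of $\Hess\Phi$ gives
\begin{equation}\label{mixed}
|\tau(\xi,v,v;\bar v,\bar\eta)|\leq C\,|B_v-\id|\,|\xi|\,|\eta|\qquad(v\in\cS).
\end{equation}

Suppose that a tensor $\tau$ with these symmetries satisfies $\tau(\cdot,v,v;\bar v,\cdot)=0$ for all $v\in\cS_p$. Differentiating $\tau(v,v,v;\bar v,\cdot)=0$ along $\cS_p$ and using $(*)$, we get $\tau(v,v,v;\cdot,\cdot)=0$ on $\cS_p$. Then $\tau=0$ by Zariski density. Hence there are finitely many $v_j\in\cS_p$ such that
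\[
|\tau|\leq C\sum_j|\tau(\cdot,w_j,w_j;\bar w_j,\cdot)|
\]
for all such tensors, whenever each $w_j$ is close to $v_j$.

For $x$ near $p$, \eqref{graph} provides $w_j\in\cS_x$ with $|w_j-v_j|\leq C|R_x-R_p|$. By Step 2, $|B_{w_j}-\id|\leq C|R_x-R_p|$. So \eqref{mixed} gives
\[
|\nabla R|(x)\leq C|R_x-R_p|.
\]
Gronwall's inequality along radial geodesics shows that $\nabla R=0$ near $p$, and hence everywhere by analyticity. Since $M$ is simply connected, it is Hermitian symmetric. Finally, \eqref{HSS} with $\rho=n$ gives $\sum r_j\iota_j=2n$, so $M$ is of tube type.
\end{proof}

\section{Examples}

In this section we return to the normalization $\HSC\geq2$ and prove Theorem \ref{examples}.

\begin{example}\label{KE}
Let $M$ be the manifold of isotropic $3$-planes $P$ in $\C^8$, for a nondegenerate symmetric form. It has dimension $9$ and $b_2=2$. Each $P$ lies in exactly two isotropic $4$-planes $P_\pm$, one from each family, and each family is a quadric $Q^6\subset\CP^7$. This embeds $M$ in $Q^6\times Q^6$. Let $\omega_g$ be the restriction of $\frac14(\omega_{\mathrm{FS}}+\omega_{\mathrm{FS}})$. Then
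\[
\Ric=16\,\omega_g,\qquad\HSC\geq2,\qquad\diam(M,\omega_g)=\frac\pi{\sqrt2},
\]
and $M$ is not biholomorphic to a Hermitian symmetric space.
\end{example}

\begin{proof}
The tangent bundle is an extension of $\Lambda^2P^*$ by $P^*\otimes(P^\perp/P)$, so $K_M^{-1}=(\det P^*)^4=\cO(4,4)$. The $\mathrm{SO}(8)$-invariant forms $\Ric$ and $16\omega_g$ are thus cohomologous, and hence equal.

Let $e_j,f_j$ be a unitary basis of $\C^8$ which is hyperbolic for the symmetric form. Near a base point, $P$ is spanned by the vectors
\[
e_j+\sum_{k=1}^3C_{jk}f_k+u_je_4+w_jf_4\quad(1\leq j\leq3),\qquad C=\Lambda-\tfrac12(uw^T+wu^T),
\]
where $\Lambda$ is skew-symmetric. We identify $\Lambda$ with a vector in $\C^3$. The planes $P_\pm$ are the graphs of the skew $4\times4$ matrices with entries $(\Lambda+\frac12u\times w,\,w)$ and $(\Lambda-\frac12u\times w,\,u)$. The quadric is embedded by $A\mapsto[1:A:\operatorname{Pf}A]$. So $\omega_g=\frac i4\p\bar\p\log(N_+N_-)$, where
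\begin{align*}
N_+&=1+|w|^2+|\Lambda+\tfrac12u\times w|^2+|\Lambda\cdot w|^2,\\
N_-&=1+|u|^2+|\Lambda-\tfrac12u\times w|^2+|\Lambda\cdot u|^2.
\end{align*}
The cubic terms of the potential cancel, and its quartic part is $-\frac14R(V,\bar V,V,\bar V)$, with $V=(u,w,\Lambda)$. Put $s=\frac12(|u|^2+|w|^2)$ and $l=|\Lambda|^2$. Then $|V|^2=\frac12(s+l)$, and
\begin{align*}
2\left(R(V,\bar V,V,\bar V)-2|V|^4\right)={}&(s+l)^2+\tfrac12(|u|^2-|w|^2)^2\\
&-|u\times w|^2-2|\Lambda\cdot u|^2-2|\Lambda\cdot w|^2.
\end{align*}
Let $\mu_1\geq\mu_2\geq0$ be the two largest eigenvalues of $\frac12(uu^*+ww^*)$. Then
\[
s=\mu_1+\mu_2,\qquad|u\times w|^2=4\mu_1\mu_2,\qquad|\Lambda\cdot u|^2+|\Lambda\cdot w|^2\leq2\mu_1l.
\]
So the expression above is at least
\[
(\mu_1+\mu_2+l)^2-4\mu_1(\mu_2+l)=(\mu_1-\mu_2-l)^2\geq0.
\]
By homogeneity, $\HSC\geq2$.

The curve $u=w=\Lambda=(z,0,0)$ joins $[1:0:\dots:0]$ to $[0:\dots:0:1]$ in both quadrics. These points are antipodal in $(Q^6,\omega_{\mathrm{FS}})$, at distance $\pi$. So the endpoints of the curve are at distance $\pi/\sqrt2$ in the scaled product, and at least that far apart in $M$. Theorem \ref{Tsukamoto} gives equality.

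A Hermitian symmetric space with $b_2=2$ is a product of two factors, and its only nontrivial fibrations are the two projections. The dimensions of their bases would add up to $9$, whereas $M$ has two different fibrations over $Q^6$.
\end{proof}

If $M_1,M_2$ have $\min\HSC=\kappa_j>0$ and diameters $\pi/\sqrt{\kappa_j}$, then their product has $\min\HSC=\kappa=(\kappa_1^{-1}+\kappa_2^{-1})^{-1}$ and diameter $\pi/\sqrt\kappa$. With the Einstein metric $\Ric=\rho\,\omega_g$, the product of Example \ref{KE} and $(\CP^1)^{n-9}$ has $\kappa=\rho/(n-1)$. The choice $\rho=2n-2$ proves Theorem \ref{examples}(1).

The remaining examples are K\"ahler quotients. The curvature formula in the next proof is due to Kobayashi \cite{Kob87}.

\begin{lemma}\label{quotient}
Let a torus $G$ act linearly and isometrically on $\mathbb P(V_1\oplus V_2)$, preserving both $\mathbb P(V_j)$. Let $\Sigma$ be a level set of the moment map $\mu$ on which $G$ acts freely and which meets both $\mathbb P(V_j)$. Then the quotient metric on $M=\Sigma/G$ has $\HSC\geq2$ and diameter $\pi/\sqrt2$. If a horizontal vector at $[x]\in\Sigma$ is represented by $y\perp x$, then its image has $\HSC=2$ if and only if $[y]\in\Sigma$.
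\end{lemma}

\begin{proof}
Let $X$ be a horizontal unit vector and $A$ the second fundamental form of $\Sigma$. Since $\Hess\mu$ is $J$-invariant, $A(JX,JX)=A(X,X)$ and $A(X,JX)=0$. The vertical part of $\nabla_XJX$ is $JA(X,X)$. The formulas of Gauss and O'Neill give
\[
\HSC_M(X)=2+4|A(X,X)|^2.
\]
Now $A(X,X)=0$ if and only if $\Hess\mu(X,X)=0$, and this Hessian is a positive multiple of $\mu([y])-\mu([x])$. Finally, a path in $M$ joining the images of $\Sigma\cap\mathbb P(V_1)$ and $\Sigma\cap\mathbb P(V_2)$ lifts horizontally to a path from $\mathbb P(V_1)$ to $\mathbb P(V_2)$. So its length is at least $\pi/\sqrt2$.
\end{proof}

In the next two examples we write the level set in $V_1\oplus V_2$, for a torus containing the scalars. Dividing first by the scalars and rescaling, we are in the situation of Lemma \ref{quotient}.

\begin{example}
Let $V_1=V_2=\C^3$, with coordinates $x$ and $y$. The equations
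\[
|x_1|^2+|y_1|^2+|y_3|^2=2,\qquad|x_2|^2+|y_2|^2-|y_3|^2=1,\qquad|x_3|^2+|y_3|^2=1
\]
define a level set on which $T^3$ acts freely, and which meets $V_1$ and $V_2$. The quotient is $\mathbb P(\cO\oplus\cO(1,-1))$ over $\CP^1\times\CP^1$. It has $b_2=3$ and contains a surface with normal bundle $\cO(1,-1)$, so it is not $(\CP^1)^3$. This proves Theorem \ref{examples}(2).
\end{example}

\begin{example}
Let $V_1$ have coordinates $z_3,z_4,z_5,z_6$, and let $V_2$ have coordinates $z_1,z_2,z_3',z_6'$. Put $\ell_j=|z_j|^2+|z_j'|^2$ for $j=3,6$, and $\ell_j=|z_j|^2$ otherwise. Consider the level set
\[
\ell_1+\ell_4=\ell_2+\ell_5=\ell_3+\ell_6=2,\qquad\ell_1+\ell_3+\ell_5=3.
\]
These are the relations among the facet functions of the standard Delzant hexagon, so $T^4$ acts freely. The level set meets $V_1$ and $V_2$ in one orbit each, and $\ell_3=1$ on both. By Lemma \ref{quotient}, these orbits give points $p,q$ at distance $\pi/\sqrt2$ in a fourfold $M$ with $\HSC\geq2$.

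Let $o\in M$ be the point $z_3=z_3'=z_4=z_6'=0$. The horizontal vectors at $o$ involve only these four coordinates. They have $\ell_2=\ell_5=0$, so no multiple of them lies in the level set. Hence $\HSC>2$ near $o$.

Every minimal geodesic from $p$ to $q$ lifts to a segment joining $\mathbb P(V_1)$ to $\mathbb P(V_2)$, along which $\ell_3=1$. So $d(p,o)+d(o,q)>\pi/\sqrt2$. Both $\HSC\geq2$ and $d(p,q)=\pi/\sqrt2$ therefore persist under every $C^4$-small change of the potential supported in a small ball around $o$. This proves Theorem \ref{examples}(3).
\end{example}

\end{document}
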